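\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathsf L}
\newcommand{\dn}{{\downarrow}}

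\begin{document}

\title{Factorization in Non-commutative Noetherian Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cancellative commutative monoid satisfies the ascending chain condition on ideals exactly when it is finitely generated up to units, and its arithmetic is then described by Geroldinger's Structure Theorem for Sets of Lengths. We find the non-commutative form of this theorem. If a cancellative monoid $H$ satisfies the ascending chain condition on left ideals and on right ideals, then there are integers $d$ and $M$ such that every set of lengths of $H$ is a union of arithmetic progressions with difference $d$, all meeting one interval of length $M$. Conversely, for each $d$ and $M$, all finite sets of this shape occur, up to translation, in a single such monoid. No hypothesis is made on the units or on the group of fractions. We also prove that $H$ has rational elasticity and a finite set of distances, and that it satisfies the Structure Theorem for Unions. The Structure Theorem for Sets of Lengths in its commutative form fails in this class, but we show that it holds for all cancellative duo monoids that are finitely generated up to units.
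\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

The \evid{set of lengths} of a non-unit $x$ in a monoid is the set of all integers $n$ such that $x$ is a product of $n$ atoms, and much of the theory of factorization is concerned with the shape of these sets. The model case is that of a cancellative commutative monoid which is finitely generated up to units (f.g.u.). Here the elasticity is rational, by a theorem of Anderson, Anderson, Chapman, and Smith \cite[Theorem 7]{AACS}. Moreover, Geroldinger's Structure Theorem for Sets of Lengths (\cite{Ge88}, \cite[Theorem 4.4.11]{GHK}) says that every set of lengths is periodic away from its two ends, with a period and a margin that depend only on the monoid. Schmid \cite{Sc09} proved that this description is sharp.

Without commutativity, results of this strength have mostly been obtained through transfer homomorphisms to commutative monoids (see, e.g., \cite{BS15, Sm13}). Cossu and Tringali \cite{CT23} set out to see what finiteness conditions give when no such homomorphism is at hand. With the help of Higman's lemma, they proved existence and finiteness theorems for minimal factorizations, and they showed that left duo f.g.u.~monoids satisfy the ascending chain condition (ACC) on principal two-sided ideals. Finite generation alone says little about sets of lengths. A cancellative finitely generated monoid can have infinite sets of lengths \cite[Sect.~5]{CT23} or infinite minimal elasticity \cite{CT24}, and a cancellative finitely presented monoid with finite sets of lengths can violate the Structure Theorem for Unions \cite{GM25}. On the positive side, the latter theorem was established under additional finiteness hypotheses by Geroldinger and Schwab \cite{GS18}, and for finitely presented cancellative duo monoids by Geroldinger and Mesyan \cite[Theorem 15]{GM25}. These results describe unions of sets of lengths and leave open the shape of the sets themselves.

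The model case has a second description: A cancellative commutative monoid is f.g.u.~if and only if it satisfies the ACC on ideals. In this paper we take the chain condition as the starting point, and we call a monoid \evid{noetherian} if it satisfies the ACC on left ideals and on right ideals. Our main result (Theorem \ref{thm:main}) determines the sets of lengths that arise in the cancellative case:
\begin{quote}
\emph{A family of non-empty finite sets of integers can be realized, up to translation of its members, by sets of lengths of one cancellative noetherian monoid if and only if there are $d$ and $M$ such that each member is a union of arithmetic progressions with difference $d$ that all meet a common interval of length $M$.}
\end{quote}
We call such a set a $(d,M)$-star. In the commutative case, the progressions all begin at about the same place and end at about the same place. In general, they only share a centre, from which they extend independently of each other.

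\subsection*{Plan of the paper.}
Sect.~\ref{sec:noetherian} collects examples and elementary properties of noetherian monoids. In Sect.~\ref{sec:segments} we prove the algebraic result on which the rest depends: The group of fractions of a cancellative noetherian monoid $H$ is finitely generated and virtually abelian modulo a normal subgroup commensurable with the group of units (Theorem \ref{thm:group}). We then show that
\begin{enumerate*}[label=\textup{(\roman{*})}]
\item the sets of lengths of $H$ are $(d,M)$-stars for a fixed pair $(d,M)$ (Theorem \ref{thm:stars}),
\item $H$ has a finite set of distances and rational elasticity, and satisfies the Structure Theorem for Unions (Corollary \ref{cor:invariants}),
\item all $(d,M)$-stars are realized in one monoid (Theorem \ref{thm:main}), so that the commutative form of the Structure Theorem fails (Corollary \ref{cor:failure}), and
\item the commutative form does hold for cancellative duo f.g.u.~monoids (Theorem \ref{thm:duo}).
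\end{enumerate*}

The closest precedent for Theorem \ref{thm:group} is the description, by Jespers and Okni\'nski, of the noetherian submonoids of a polycyclic-by-finite group (\cite{JO06}, \cite[Chap.~4]{JO07}). Since we assume nothing about the ambient group, we argue differently. The directed down-sets of $H$ form a countable compact space, and this forces each of them to be periodic. The passage from the group to the arithmetic uses finite automata and semilinear sets, much as in Benson's work \cite{Be83} on the growth of virtually abelian groups. An extra difficulty here is that the units need not form a normal subgroup and so cannot be factored out.

Two limits of the results should be noted. Cancellativity is used throughout (Remark \ref{rem:open}). Also, the non-zero elements of a noetherian domain seldom form a noetherian monoid, so we do not address the question of Bell, Brown, Nazemian, and Smertnig \cite{BBNS} on bounded factorizations in noetherian rings.

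\section{Monoids and chain conditions}
\label{sec:noetherian}

We write $\NN$ for the non-negative integers, $\NN^+$ for the positive integers, and $\llb a,b \rrb$ for a discrete interval. Monoids are written multiplicatively. An \evid{atom} of a monoid $H$ is a non-unit that is not a product of two non-units. We denote the set of lengths of a non-unit $x$ by $\LL(x)$, and we put $\LL(x) := \{0\}$ if $x$ is a unit. As in \cite{CT23}, a cancellative monoid $H$ with group of units $H^\times$ is \evid{f.g.u.}~if it is generated by $H^\times A H^\times$ for some finite set $A$.

A \evid{right ideal} of $H$ is a possibly empty set $R \subseteq H$ with $RH \subseteq R$. By \cite[Theorem 2.1]{Hi52}, the following are equivalent: $H$ satisfies the ACC on right ideals; every right ideal is finitely generated; every infinite sequence in $H$ has an infinite subsequence $x_1, x_2, \ldots$ with $x_{n+1} \in x_n H$ for all $n$. The same goes for left ideals. The monoids we call noetherian are called \emph{weakly noetherian} in \cite{Mi21}.

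\begin{examples}\label{exa:noetherian}
(1) If the monoid algebra of $H$ over a field is left and right noetherian, then $H$ is noetherian. Many monoids of this kind can be found in \cite{JO07}.

(2) Let $H$ be a submonoid of a group $G$. Suppose that $H \subseteq EF \cap FE$ for a finitely generated commutative submonoid $E$ of $H$ and a finite set $F \subseteq G$. Then $H$ is noetherian, by Dickson's lemma.

(3) Let $H$ consist of the non-zero elements of a $\ZZ_p$-order in a finite-dimensional division algebra over $\QQ_p$. The elements of a given valuation fill finitely many left (resp., right) cosets of $H^\times$, and each $x \in H$ is a left and a right divisor of all elements of sufficiently large valuation. So $H$ is noetherian.

(4) Every cancellative duo f.g.u.~monoid is noetherian (Theorem \ref{thm:duo}).
\end{examples}

\emph{Until the end of Sect.~\ref{sec:lengths}, $H$ is a cancellative noetherian monoid and $U := H^\times$.} The hypothesis is left-right symmetric, so every statement has a mirror image.

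Given $u, a \in H$, there are $n < m$ with $u^m a \in u^n aH$. Thus
\begin{equation}\label{equ:ore}
u^k a \in aH \quad \text{for some } k \in \NN^+.
\end{equation}
By Eq.~\eqref{equ:ore} and its mirror image, $H$ satisfies both Ore conditions and has a group of fractions $G = HH^{-1} = H^{-1}H$. For $x, y \in G$ we write $x \preceq y$ if $y \in xH$. This preorder is invariant under left multiplication, and any two elements of $G$ have a common upper bound. A subset of $G$ is \evid{small} if it is contained in $FU$ for a finite set $F$.

The next lemma is elementary; see \cite[Chap.~4]{JO07} for similar observations, in particular for \ref{lem:basic(iii)}.

\begin{lemma}\label{lem:basic}
The following hold:
\begin{enumerate}[label=\textup{(\roman{*})}]
\item\label{lem:basic(i)} There is a finite set $A$ such that $AU$ is the set of atoms of $H$ and $H = \bigcup_{n \ge 0} A^n U$. For each $x \in H$, the set $\{y \in H \colon y \preceq x\}$ is small and $\LL(x)$ is finite and non-empty.
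\item\label{lem:basic(ii)} A product of two small sets is small, and the set $G/U$ is countable.
\item\label{lem:basic(iii)} Given $u \in H$ and $g \in G$, there is $k \in \NN^+$ with $g^{-1}u^k g \in H$. If $u$ is a non-unit, then so is $g^{-1}u^kg$.
\item\label{lem:basic(iv)} If $T$ is a subgroup of $G$, then $H \cap T$ is a noetherian monoid with group of units $U \cap T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:basic(i)} Let $A$ be a finite irredundant set of generators of the right ideal $H \setminus U$. If $a \in A$ and $a = bc$ with $b \in H \setminus U$ and $c \in H$, then $b \in aH$ by irredundancy, and hence $c \in U$. It follows that $AU$ is the set of atoms. In particular, $UA \subseteq AU$, and every product of $n$ atoms lies in $A^nU$.

Fix $x \in H$. The $A$-words whose product is $\preceq x$ form a finitely branching tree. An infinite branch would give $x = a_1 \cdots a_n x_n$ with $x_n = a_{n+1}x_{n+1} \in H$ for all $n$, and hence $Hx_1 \subsetneq Hx_2 \subsetneq \cdots$. So the tree is finite, by K\H{o}nig's lemma, and the product of a leaf lies in $xU$. The remaining claims follow.

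\ref{lem:basic(ii)} For $a, b \in H$, the set $Ua$ is small by \ref{lem:basic(i)}. By symmetry, $bU \subseteq UF$ for a finite $F$, so $Ub^{-1}$ is small. Hence $Uab^{-1}$ is small, which proves the first claim. Both $H$ and $H^{-1}$ are countable unions of small sets, and therefore so is $G = HH^{-1}$.

\ref{lem:basic(iii)} Write $g = ab^{-1}$ with $a, b \in H$, and apply first Eq.~\eqref{equ:ore} and then its mirror image. If $g^{-1}u^kg \in U$, then all powers of $u^k$ lie in the small set $gUg^{-1}$. Two of them then lie in the same coset of $U$, and so $u \in U$.

\ref{lem:basic(iv)} If $x, y \in H \cap T$ and $y \in xH$, then $y \in x(H \cap T)$; and likewise on the other side.
\end{proof}

We put $\lambda(x) := \max \LL(x)$ for $x \in H$. Then $\lambda(xy) \ge \lambda(x) + \lambda(y)$, and $\lambda$ is constant on $UxU$.

\section{Segments and the group of fractions}
\label{sec:segments}

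For $X \subseteq G$, let $\dn X$ be the set of all $g \in G$ with $g \preceq x$ for some $x \in X$. A \evid{down-set} of $G$ is a set $X$ with $\dn X = X$, and a \evid{down-set of $H$} is the complement in $H$ of a right ideal. The down-sets of $H$ satisfy the descending chain condition.

\begin{definition}
A \evid{segment} is a non-empty down-set $K$ of $G$ that is \evid{directed}, i.e., any two elements of $K$ have an upper bound in $K$.
\end{definition}

In the theory of well-quasi-orders, segments are known as ideals. The group $G$ acts on them by left multiplication.

\begin{remarks}\label{rem:segments}
(1) If a segment $K$ contains $g$, then $K = \dn(K \cap gH)$. Hence the segments containing $g$ satisfy the descending chain condition.

(2) Let $J$ be a down-set of $G$ and $g \in J$. Then $gH \setminus J = BH$ for a finite set $B$, which we call a \evid{barrier} of $J$ at $g$. By (1), \emph{a segment that contains $g$ and misses $B$ is contained in $J$}. If $J$ is a segment, it is determined by $g$ and the cosets $bU$ with $b \in B$. So only countably many segments contain $g$.

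(3) Down-sets of $G$ are unions of cosets $gU$. We regard them as points of the compact metrizable space $\{0,1\}^{G/U}$, on which $G$ acts by homeomorphisms. Limits are taken in this space.

(4) If a down-set $D$ of $H$ is not directed, then it is the union of two strictly smaller down-sets of $H$, namely $D \setminus aH$ and $D \setminus bH$, where $a, b \in D$ have no upper bound in $D$.
\end{remarks}

\begin{lemma}\label{lem:limits}
The following hold:
\begin{enumerate}[label=\textup{(\roman{*})}]
\item\label{lem:limits(i)} If $K_1, K_2, \ldots$ are segments containing $1$ and $K_n \to J$, then $J$ is a segment containing $1$, and $K_n \subseteq J$ for all large $n$.
\item\label{lem:limits(ii)} If $J$ is a segment and $g_nJ \to J$, where $g_n \in G$, then $g_nJ = J$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:limits(i)} The limit $J$ is a down-set containing $1$. For large $n$, the segment $K_n$ misses a barrier of $J$ at $1$, and so $K_n \subseteq J$. Any two elements of $J$ lie in $K_n$ for large $n$, and hence have an upper bound in $J$.

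\ref{lem:limits(ii)} Otherwise, $J$ is not isolated in its $G$-orbit, and so no point of the orbit is isolated. The translates of $J$ containing $1$ form a non-empty open subset of the orbit. Their closure is then a non-empty compact set without isolated points, and hence is uncountable. By \ref{lem:limits(i)}, it consists of segments containing $1$, contrary to Remark \ref{rem:segments}(2).
\end{proof}

The next proposition shows that every segment is periodic.

\begin{proposition}\label{prop:periodic}
For every segment $K$ there are $x \in K$ and a submonoid $S$ of $H$ such that $x^{-1}K = \dn S$ and $sx^{-1}K = x^{-1}K$ for all $s \in S$.
\end{proposition}

\begin{proof}
Call a sequence $x_1, x_2, \ldots$ in $K$ \emph{cofinal} if each $y \in K$ satisfies $y \preceq x_n$ for all large $n$. Such sequences exist, because $K$ is directed and $G/U$ is countable. Let $\mathscr J$ be the set of all limits of convergent sequences $x_n^{-1}K$ with $(x_n)$ cofinal. By compactness and Lemma \ref{lem:limits}\ref{lem:limits(i)}, $\mathscr J$ is a non-empty set of segments containing $1$. Choose a minimal $J \in \mathscr J$, a barrier $B$ of $J$ at $1$, and a cofinal sequence with $x_n^{-1}K \to J$.

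Passing to a subsequence, we may assume that $x_n^{-1}K \subseteq J$ and that the $x_n$ all lie in one set $gH$. Since $H$ is noetherian, we may further assume that $(x_n)$ and each of the sequences $(x_nb)$ with $b \in B$ are $\preceq$-non-decreasing. Multiplying $K$ and the $x_n$ on the left by $x_1^{-1}$ does not change $\mathscr J$, so we may also assume $x_1 = 1$. Thus
\[
K \subseteq J, \qquad x_n \in H, \qquad\text{and}\qquad b \preceq x_nb \ \text{ for all } b \in B.
\]
The segment $x_n^{-1}J$ therefore contains $1$ and misses $B$, whence $x_n^{-1}K \subseteq x_n^{-1}J \subseteq J$. It follows that $x_n^{-1}J \to J$. By Lemma \ref{lem:limits}\ref{lem:limits(ii)}, after discarding finitely many terms we have
\[
x_n \in S := \{s \in H \colon sJ = J\} \quad\text{for all } n.
\]
Note that $S \subseteq J$, and that $S$ is noetherian by Lemma \ref{lem:basic}\ref{lem:basic(iv)}.

We claim that $S \subseteq K$. Suppose that $s \in S \setminus K$. Since $x_nS \cap sS \ne \emptyset$, the set $x_nS$ is not contained in $K$. Let $A_S$ be the finite set given by Lemma \ref{lem:basic}\ref{lem:basic(i)} for the monoid $S$. We can then leave $K$ by multiplying $x_n$ on the right by elements of $A_S$, one at a time. So there are $y_n \in K \cap x_nS$ and $t_n \in A_S$ with $y_nt_n \notin K$. The sequence $(y_n)$ is cofinal. Along a subsequence, $t_n$ is a constant $t$ and $y_n^{-1}K$ tends to some $J' \in \mathscr J$. Since $y_n^{-1}K \subseteq y_n^{-1}J = J$, we have $J' \subseteq J$. But $t \in J \setminus J'$, which contradicts the minimality of $J$.

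So $S \subseteq K$, and $K = \dn S$ because $S$ contains a cofinal sequence. For $s \in S$, the Ore condition in $S$ gives $sK = \dn(sS) = \dn S = K$.
\end{proof}

For $u \in H$ we put $u^\ast := \{u^n \colon n \in \NN\}$ and $[u] := \dn u^\ast$. Then $[u]$ is a segment, $u[u] = [u]$, and $[u^k] = [u]$ for all $k \in \NN^+$.

\begin{definition}
A non-unit $u \in H$ is \evid{thin} if the set $([u] \cap H) \setminus uH$ is small.
\end{definition}

For instance, the thin elements of $(\NN^r, +)$ are the non-zero points on the coordinate axes.

\begin{lemma}\label{lem:thin}
The following hold:
\begin{enumerate}[label=\textup{(\roman{*})}]
\item\label{lem:thin(i)} If a segment $K$ contains $v^\ast g$, where $v \in H$ and $g \in G$, then $v^kK = K$ for some $k \in \NN^+$.
\item\label{lem:thin(ii)} Let $u$ be thin. Then $[u] \cap H \subseteq u^\ast FU$ for a finite $F \subseteq H$, and all positive powers of $u$ are thin. If $K \subseteq [u]$ is a segment and $K \cap H$ is not small, then $K = [u]$.
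\item\label{lem:thin(iii)} Every down-set of $H$ that is not small contains $v^\ast$ for some thin $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:thin(i)} Let $B$ be a barrier of $K$ at $g$. By Lemma \ref{lem:basic}\ref{lem:basic(iii)}, there is $k \in \NN^+$ with $b \preceq v^kb$ for all $b \in B$. Then $v^{-k}K$ contains $g$ and misses $B$, so $v^{-k}K \subseteq K$. The segments $v^{-kn}K$ ($n \in \NN$) thus form a descending chain, and they all contain $g$. The chain becomes stationary, and hence $v^kK = K$.

\ref{lem:thin(ii)} Choose a finite $F \subseteq H$ with $([u] \cap H) \setminus uH \subseteq FU$. Each $y \in [u] \cap H$ can be written as $u^ny'$ with $y' \in H \setminus uH$, because $\lambda(y)$ is finite. Here $y' \in u^{-n}[u] = [u]$, so $y' \in FU$. This proves the first claim and shows that $([u] \cap H) \setminus u^mH$ is small for every $m \in \NN^+$. Hence $u^m$ is thin. For the same reason, $K$ meets $u^mH$ for every $m$, and so $K = [u]$.

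\ref{lem:thin(iii)} It suffices to treat a minimal non-small down-set $D$ of $H$. By Remark \ref{rem:segments}(4), $K := \dn D$ is a segment, and $K \cap H = D$. Take $x$ and $S$ as in Proposition \ref{prop:periodic}. If $S \subseteq U$, then $x \in H$ and $D = \{y \in H \colon y \preceq x\}$, which is small. So $S$ contains a non-unit $u$. For a suitable $k$, the element $v := xu^kx^{-1}$ is a non-unit of $H$, and $vK = K$. It follows that $v^\ast \subseteq D$. The down-set $([v] \cap H) \setminus vH$ is contained in $D$ and misses $v$. So it is small, that is, $v$ is thin.
\end{proof}

Given a right ideal $R$ of $H$ and $x \in H$, we write $R : x$ for the right ideal $\{y \in H \colon xy \in R\}$.

\begin{proposition}\label{prop:bounded}
The following hold:
\begin{enumerate}[label=\textup{(\roman{*})}]
\item\label{prop:bounded(i)} $H = u_1^\ast \cdots u_r^\ast FU$ for some thin elements $u_1, \ldots, u_r$ and a finite $F \subseteq H$.
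\item\label{prop:bounded(ii)} For each right ideal $R$, the set $\{R : x \mid x \in H\}$ is finite.
\item\label{prop:bounded(iii)} For each $g \in G$, there is $c \in H$ with $cH \subseteq Hg$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{prop:bounded(i)} Say that a set is \emph{covered} if it lies in a product of the stated form (we allow $r = 0$). A union of two covered sets is covered, as is seen by concatenating the two lists of thin elements. If $H$ is not covered, let $D$ be a minimal down-set of $H$ that is not covered. Then $D$ is directed and not small. By Lemma \ref{lem:thin}, the segment $K := \dn D$ satisfies $vK = K$ for some thin $v \in D$. Hence $D \subseteq v^\ast(D \setminus vH)$. But $D \setminus vH$ is covered, by minimality, and then so is $D$.

\ref{prop:bounded(ii)} Since $R : xy = (R : x) : y$, it is enough by \ref{prop:bounded(i)} to prove finiteness, for every $R$, when $x$ ranges over $U$ or over a set $u^\ast$. Write $R = BH$ with $B$ finite. For $\varepsilon \in U$ we have $R : \varepsilon = \varepsilon^{-1}BH$, which leaves finitely many possibilities because $UB$ is small. For $u \in H$, Eq.~\eqref{equ:ore} gives $k \in \NN^+$ with $u^kR \subseteq R$. The right ideals $R : u^{kn}$ then form an ascending chain, and so the sequence $R : u^n$ is eventually periodic.

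\ref{prop:bounded(iii)} Put $R := H \cap gH$. The right ideals $R : x$ are non-empty and finite in number, so they have a common element $c$. This means that $Hc \subseteq gH$, and the claim is the mirror image.
\end{proof}

Two subgroups are \evid{commensurable} if their intersection has finite index in both. We will use the following theorem of Schlichting \cite{Sc80} and Bergman and Lenstra \cite{BL89}: \emph{If $U$ is a subgroup of a group $G$ and the indices $[U : U \cap gUg^{-1}]$ have a finite upper bound as $g$ ranges over $G$, then $U$ is commensurable with a normal subgroup of $G$.}

\begin{theorem}\label{thm:group}
There is a normal subgroup $N$ of $G$, commensurable with $U$, such that $G/N$ is finitely generated and virtually abelian.
\end{theorem}

\begin{proof}
We first reduce to the case of a finite $U$. We then show that conjugation permutes finitely many classes of thin elements, and finally that suitable powers of thin elements commute.

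\smallskip

\textsc{Part 1:} Put $\iota(g) := |UgU/U| = [U : U \cap gUg^{-1}]$. These numbers are finite by Lemma \ref{lem:basic}\ref{lem:basic(ii)}, and $\iota(gh) \le \iota(g)\iota(h)$.

Let $u$ be thin, and take $F$ as in Lemma \ref{lem:thin}\ref{lem:thin(ii)}. For $\varepsilon \in U$, the segment $\varepsilon^{-1}[u]$ is determined by $(H \setminus [u]) : \varepsilon$. So the stabilizer $U_0$ of $[u]$ in $U$ has finite index in $U$. We have $U_0u^n \subseteq [u] \cap H \subseteq u^\ast FU$. The function $\lambda$ is constant on $U_0u^n$, while $\lambda(u^jf)$ is strictly increasing in $j$ for each $f \in F$. Hence $U_0u^n$ meets at most $|F|$ cosets $gU$, and $\iota(u^n) \le [U : U_0]\,|F|$ for all $n \in \NN$.

By Proposition \ref{prop:bounded}\ref{prop:bounded(i)}, $\iota$ is therefore bounded on $H$. The mirror image of this statement is that $\iota$ is bounded on $H^{-1}$. So $\iota$ is bounded on $G$, and $U$ is commensurable with a normal subgroup $N$.

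The image of $H$ in $G/N$ is cancellative and noetherian, with group of fractions $G/N$. If $x, y \in H$ and $xy \in N$, then a positive power of $xy$ lies in $U$, and so $x \in U$. The group of units of the image is thus the finite group $UN/N$. \emph{We may therefore assume that $U$ is finite}, so that small sets are finite, and prove that $G$ is finitely generated and virtually abelian.

\smallskip

\textsc{Part 2:} For $g, h \in G$, write $g \sim h$ if $g^k = h^l$ for some $k, l \in \NN^+$. Let $u$ be thin.

(a) \emph{If $v \in H \setminus U$ and $v^\ast \subseteq [u]$, then $v \sim u$.} Indeed, $v^\ast \subseteq u^\ast F$ for a finite set $F$. So $v^n = u^if$ and $v^m = u^jf$ for some $n < m$ and $f \in F$. Then $v^{m-n} = u^{j-i}$, and $j > i$ because $v$ is a non-unit.

(b) \emph{There are only finitely many possibilities for $[u]$.} Using Proposition \ref{prop:bounded}\ref{prop:bounded(i)}, write
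\[
u^n = u_1^{e_1(n)} \cdots u_r^{e_r(n)} f_n,
\]
with $f_n$ in a fixed finite set. The exponents are not all bounded. So there is an index $i$ such that, along a subsequence, $e_1, \ldots, e_{i-1}$ are constant and $e_i$ tends to infinity. With $x := u_1^{e_1} \cdots u_{i-1}^{e_{i-1}}$ we get $x[u_i] \subseteq [u]$, and equality holds by Lemma \ref{lem:thin}\ref{lem:thin(ii)}. Choose $n$ with $y := x^{-1}u^n \in H$. Then $y^{-1}[u_i] = u^{-n}[u] = [u]$, and so $H \setminus [u] = (H \setminus [u_i]) : y$. Now apply Proposition \ref{prop:bounded}\ref{prop:bounded(ii)}.

(c) \emph{For every $g \in G$ there is a thin $v$ with $g^{-1}ug \sim v$.} Replacing $u$ by a power, we may assume that $w := g^{-1}ug \in H \setminus U$. By Lemma \ref{lem:thin}\ref{lem:thin(iii)}, there is a thin $v$ with $v^\ast \subseteq [w]$. Replacing $v$ by a power, we may assume that $z := gvg^{-1} \in H \setminus U$. Choose $c \in H$ with $cH \subseteq Hg$. For each $n \in \NN$ there are $m \in \NN$ and $h \in H$ with $v^nh = w^m$, that is, $z^ngh = u^mg$. Writing $ch = h'g$ with $h' \in H$, we find
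\[
z^n gc^{-1} h' = u^m.
\]
Thus $z^\ast gc^{-1} \subseteq [u]$. By Lemma \ref{lem:thin}\ref{lem:thin(i)}, a positive power $z^k$ fixes $[u]$, and so $(z^k)^\ast \subseteq [u]$. By (a), we get $z \sim u$ and hence $v \sim w$.

\smallskip

\textsc{Part 3:} By (a) and (b), only finitely many $\sim$-classes contain a thin element. By (c), $G$ permutes these classes by conjugation. The kernel $G_0$ of the action has finite index, so we can choose thin representatives $v_1, \ldots, v_s$ of the classes in $G_0$.

Let $u$ and $v$ be two of the $v_i$. For $g \in G_0$ we have $g^{-1}u^kg = u^l$ for some $k, l \in \NN^+$. Since $u$ has infinite order, $\chi(g) := l/k$ is a well-defined homomorphism $G_0 \to \QQ_{>0}$. Likewise, $u^{-1}v^pu = v^q$ for some $p, q \in \NN^+$, and applying $\chi$ gives $\chi(v)^p = \chi(v)^q$. If $p = q$, then $u$ commutes with $v^p$. Otherwise $\chi(v) = 1$, and $v$ commutes with a positive power of $u$. Replacing the $v_i$ by powers, we may thus assume that they generate an abelian subgroup $Z$ of $G$.

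The down-set $D := H \setminus (v_1H \cup \cdots \cup v_sH)$ is finite by Lemma \ref{lem:thin}\ref{lem:thin(iii)}, because every thin element has a power in some $v_iH$. By induction on $\lambda$, we have $H \subseteq ZD$. So the set of cosets $\{Zx \colon x \in H\}$ is finite. Right multiplication by an element of $H$ maps this set injectively into itself, and hence onto itself. The set is therefore $G$-invariant, which shows that $Z$ has finite index in $G$.
\end{proof}

\section{Sets of lengths and their unions}
\label{sec:lengths}

We now turn to the arithmetic of $H$, and begin with the two shapes to be compared. Arithmetic progressions are finite and may have a single term.

\begin{definition}\label{def:stars}
Let $d \in \NN^+$ and $M \in \NN$, and let $L \subseteq \ZZ$ be finite and non-empty.

(1) $L$ is a \evid{$(d,M)$-star} if there is $y \in \ZZ$ such that $L$ is a union of arithmetic progressions with difference $d$, each of which meets $\llb y, y+M \rrb$.

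(2) $L$ is an \evid{almost arithmetic multiprogression} (AAMP) with difference $d$ and bound $M$ if it contains $(L + d\ZZ) \cap \llb \min L + M, \max L - M \rrb$.
\end{definition}

Up to a change of the bound, (2) is the usual notion \cite[Definition 4.2.1]{GHK}. The classical Structure Theorem for Sets of Lengths holds for a monoid if its sets of lengths are AAMPs with a common bound and with differences in a fixed finite set.

A subset of an abelian group is \evid{linear} if it has the form $s_0 + \NN s_1 + \cdots + \NN s_k$, and \evid{semilinear} if it is a finite union of linear sets. We need two standard facts. By Parikh's theorem \cite{Pa66}, if the edges of a finite directed graph are labelled by elements of an abelian group, then the sums of the labels along the non-empty walks between two given vertices form a semilinear set. By a theorem of Ginsburg and Spanier \cite{GS66}, a subset of $\NN^k$ is semilinear if and only if it is first-order definable in $(\ZZ, +, \le)$.

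Passing to $G/N$ may change the sets of lengths. The next proposition keeps track of the information that would be lost.

\begin{proposition}\label{prop:charts}
There is a finite family $(T_i, \varphi_i, q_i, P_i)_{i \in I}$, where $T_i$ is a subgroup of $G$, $\varphi_i \colon T_i \to \ZZ^{r_i}$ is a homomorphism vanishing on $U \cap T_i$, $q_i \in G$, and $P_i \subseteq \ZZ^{r_i} \times \NN^+$ is a linear set, with the following property. An element $x \in G$ is a product of $n \ge 1$ atoms of $H$ if and only if, for some $i \in I$,
\begin{equation}\label{equ:chart}
xq_i^{-1} \in T_i \quad\text{and}\quad \bigl(\varphi_i(xq_i^{-1}), n\bigr) \in P_i.
\end{equation}
\end{proposition}

\begin{proof}
Take $N$ as in Theorem \ref{thm:group}, and let $V$ be the largest normal subgroup of $N$ contained in $U \cap N$. Then $V$ has finite index in both $N$ and $U$. So the set $\mathscr W$ of normal subgroups of $N$ containing $V$ is finite, and the set of atoms of $H$ is $AV$ for a finite set $A$.

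Given an $A$-word $\mathfrak a$ with letters $a_1, \ldots, a_n$, put $p_j := a_1 \cdots a_j$ (with $p_0 := 1$) and
\[
W(\mathfrak a) := \prod_{j=0}^n p_jVp_j^{-1}, \qquad W'(\mathfrak a) := p_n^{-1}W(\mathfrak a)p_n.
\]
Both groups belong to $\mathscr W$, since every conjugate of $V$ is normal in $N$. We have $Va_1V \cdots a_nV = W(\mathfrak a)p_n$. Hence the set of products of $n$ atoms is the union of the cosets $W(\mathfrak a)p_n$ over the $A$-words of length $n$. Note also that appending a letter $a$ to $\mathfrak a$ changes $W'(\mathfrak a)$ into $(a^{-1}W'(\mathfrak a)a)V$.

Fix $W \in \mathscr W$, and let $G_W$ be its normalizer in $G$. The group $G_W/W$ has the finite normal subgroup $N/W$, with quotient a subgroup of $G/N$. So it is finitely generated and virtually abelian. Choose a subgroup $T \supseteq W$ of finite index in $G_W$ and a homomorphism $\varphi \colon T \to \ZZ^r$ with kernel $W$. Every unit has a positive power in $V \subseteq W$, so $\varphi$ vanishes on $U \cap T$. The set
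\[
\Omega := \{g \in G \colon g^{-1}Wg \in \mathscr W\}
\]
is a finite union of cosets $G_Wg$, and hence of cosets $Tq$. Let $Q$ be a set of representatives of the latter, with $1 \in Q$.

We define a finite directed graph on $Q \times \mathscr W$. Whenever $q, q' \in Q$, $a \in A$, and $qa = tq'$ with $t \in T$, we draw for each $X \in \mathscr W$ an edge
\[
(q, X) \longrightarrow \bigl(q', (a^{-1}Xa)V\bigr),
\]
which carries the letter $a$ and the label $(\varphi(t), 1) \in \ZZ^r \times \ZZ$. A word $\mathfrak a$ can be read along a walk starting at $(1,V)$ if and only if all the $p_j$ lie in $\Omega$. In that case the walk ends at $(q, W'(\mathfrak a))$, where $p_n \in Tq$, and its labels add up to $(\varphi(p_nq^{-1}), n)$.

If $W(\mathfrak a) = W$, then $V \subseteq p_j^{-1}Wp_j$ and hence $p_j \in \Omega$ for all $j$. Since $T$ normalizes $W$, the words with $W(\mathfrak a) = W$ are therefore exactly those read along the walks from $(1,V)$ to a vertex of the form $(q, q^{-1}Wq)$. For such a word, $x \in Wp_n$ if and only if $xq^{-1} \in T$ and $\varphi(xq^{-1}) = \varphi(p_nq^{-1})$. It remains to apply Parikh's theorem to each of the finitely many pairs $(W,q)$.
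\end{proof}

The following exchange lemma is a form of the argument behind the commutative Structure Theorem (cf.~\cite[Chap.~4]{GHK}).

\begin{lemma}\label{lem:exchange}
Let $Z$ be an abelian group and $P = F + \NN s_1 + \cdots + \NN s_k \subseteq Z \times \ZZ$, with $F$ finite. There is $d_0 \in \NN^+$ such that, for every positive multiple $d$ of $d_0$ and all large $M$, the following holds. If $(v, \ell), (v, \ell') \in P$ and $|\ell' - \ell| > M$, then $(v, \ell + \sigma d) \in P$, where $\sigma$ is the sign of $\ell' - \ell$.
\end{lemma}

\begin{proof}
For $\alpha \in \NN^k$ put $s(\alpha) := \sum_j \alpha_js_j$. For $e \in Z \times \ZZ$, let $C_e$ be the set of all $(\alpha, \beta) \in \NN^k \times \NN^k$ such that $e + s(\beta) - s(\alpha)$ has the form $(0, \kappa)$, and call $\kappa$ the \emph{gain} of the pair in $C_e$. In the product order, every element of $C_e$ is the sum of a minimal element of $C_e$ and some minimal elements of $C_0 \setminus \{0\}$. By Dickson's lemma, there are finitely many of these minimal elements as $e$ ranges over $F - F$. Let $h \in \NN^+$ bound the absolute values of their gains. We take $d_0 := h!$ and $M \ge h + hd$.

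Write $(v, \ell) = f + s(\alpha)$ and $(v, \ell') = f' + s(\beta)$ with $f, f' \in F$, and decompose $(\alpha, \beta) \in C_{f'-f}$ as above. The gains of the summands from $C_0$, multiplied by $\sigma$, add up to more than $hd$. So, for some $\kappa \in \llb 1, h \rrb$, at least $d/\kappa$ of these summands have gain $\sigma\kappa$. Let $(\alpha', \beta')$ be the sum of exactly $d/\kappa$ of them. Then $\alpha - \alpha' + \beta' \in \NN^k$ and $f + s(\alpha - \alpha' + \beta') = (v, \ell + \sigma d)$.
\end{proof}

\begin{theorem}\label{thm:stars}
For every cancellative noetherian monoid $H$ there are $d \in \NN^+$ and $M \in \NN$ such that all sets of lengths of $H$ are $(d,M)$-stars.
\end{theorem}

\begin{proof}
We use the notation of Proposition \ref{prop:charts}. For a non-unit $x \in H$, let $I(x)$ be the set of all $i \in I$ such that Eq.~\eqref{equ:chart} holds for some $n$. Fix a non-empty $J \subseteq I$, and let $X$ be the set of non-units $x$ with $I(x) = J$. We will find $d_J$ such that, for every positive multiple $d$ of $d_J$, there is an $M$ that works for all $x \in X$. This suffices, as there are finitely many sets $J$.

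The monoid $S := H \cap \bigcap_{i \in J} T_i$ is noetherian. So there is a finite $B \subseteq S \setminus U$ such that every element of $S$ is a product of elements of $B$ followed by a unit of $S$. For $i \in J$ and $x \in X$, put
\[
P_i' := P_i + \sum_{b \in B} \NN \bigl(\varphi_i(b), \lambda(b)\bigr)
\quad\text{and}\quad
L_i(x) := \bigl\{n \colon \bigl(\varphi_i(xq_i^{-1}), n\bigr) \in P_i'\bigr\}.
\]
We claim that
\begin{equation}\label{equ:union}
\LL(x) = \bigcup_{i \in J} L_i(x).
\end{equation}
The inclusion from left to right holds because $P_i \subseteq P_i'$. Conversely, let $n \in L_i(x)$. There are then a (possibly empty) product $s$ of elements of $B$ and an integer $n' \in \LL(s)$ such that $(\varphi_i(s^{-1}xq_i^{-1}), n - n') \in P_i$. By Proposition \ref{prop:charts}, $s^{-1}x$ is a product of $n - n'$ atoms, and hence $n \in \LL(x)$.

Next, we find a common centre for the sets $L_i(x)$. The left ideal $HX$ is generated by a finite set $Y \subseteq X$; let $M_0$ be an upper bound for $\lambda$ on $Y$. Given $x \in X$, write $x = ty$ with $t \in H$ and $y \in Y$. For each $i \in J$, both $x$ and $y$ lie in $T_iq_i$, so that $t \in T_i$. Thus $t \in S$, say $t = b_1 \cdots b_m\varepsilon$ with $b_1, \ldots, b_m \in B$ and $\varepsilon \in U \cap S$. Put $c := \lambda(b_1) + \cdots + \lambda(b_m)$.

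Let $i \in J$. Since $I(y) = J$, there is $n_i \in \LL(y)$ with $(\varphi_i(yq_i^{-1}), n_i) \in P_i$. Since $\varphi_i(\varepsilon) = 0$, we have
\[
\varphi_i(xq_i^{-1}) = \varphi_i(b_1) + \cdots + \varphi_i(b_m) + \varphi_i(yq_i^{-1}),
\]
and therefore $c + n_i \in L_i(x) \cap \llb c, c + M_0 \rrb$.

Finally, apply Lemma \ref{lem:exchange} to the sets $P_i'$ with $i \in J$, and let $d_J$ be a common multiple of the resulting integers $d_0$. Given a positive multiple $d$ of $d_J$, choose a bound $M_1 \ge d$ that works for all these sets. Starting from any $\ell \in L_i(x)$, we can move towards $c + n_i$ in steps of size $d$, without leaving $L_i(x)$, until the distance is at most $M_1$. So $\ell$ lies in an arithmetic progression with difference $d$ that is contained in $L_i(x)$ and meets $\llb c - M_1, c + M_0 + M_1 \rrb$. By Eq.~\eqref{equ:union}, $\LL(x)$ is a $(d, M_0 + 2M_1)$-star.
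\end{proof}

Assume now that $H$ is not a group. The \evid{set of distances} $\Delta(H)$ consists of the differences between consecutive elements of the sets of lengths of $H$. For $k \in \NN^+$, let $\mathscr U_k$ be the union of the sets of lengths containing $k$, and put $\rho_k := \sup \mathscr U_k$. The \evid{elasticity} of $H$ is $\rho(H) := \sup_k \rho_k/k$. The \evid{Structure Theorem for Unions} holds for $H$ if there are $\delta \in \NN^+$ and $M \in \NN$ such that, for all large $k$,
\[
(k + \delta\ZZ) \cap \llb \min \mathscr U_k + M, \rho_k - M \rrb \subseteq \mathscr U_k \subseteq k + \delta\ZZ.
\]

\begin{corollary}\label{cor:invariants}
If a cancellative noetherian monoid $H$ is not a group, then $\Delta(H)$ is finite, $\rho(H)$ is a rational number, and the Structure Theorem for Unions holds for $H$.
\end{corollary}

\begin{proof}
Consecutive elements of a $(d,M)$-star differ by at most $\max(d,M)$. So $\Delta(H)$ is finite.

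Put $\Pi := \{(k,n) \colon k \in \NN^+,\ n \in \mathscr U_k\}$. For $i, j \in I$, the set $T_iq_i \cap T_jq_j$ is empty or a coset of $T_i \cap T_j$. Its image under $x \mapsto (\varphi_i(xq_i^{-1}), \varphi_j(xq_j^{-1}))$ is thus empty or a coset of a subgroup of $\ZZ^{r_i + r_j}$. By Proposition \ref{prop:charts}, it follows that $\Pi$ is definable in $(\ZZ, +, \le)$. Hence $\Pi$ is a finite union of sets
\[
(k_0, n_0) + \NN(k_1, n_1) + \cdots + \NN(k_s, n_s),
\qquad\text{with } (k_j, n_j) \in \NN^2 \setminus \{(0,0)\}.
\]
Each $\mathscr U_k$ is finite, because the products of $k$ atoms form a small set. Thus every $k_j$ is positive, and the supremum of $n/k$ on the above set is $\max_j n_j/k_j$. This shows that $\rho(H)$ is rational.

The function $k \mapsto \rho_k$ is definable as well. So it is eventually affine on each residue class modulo some integer. As it is increasing, the slopes on the various classes agree, and hence $\rho_{k+1} - \rho_k$ is bounded. By \cite[Theorem 2.6]{Ge16}, an atomic cancellative monoid with this property and with a finite non-empty set of distances satisfies the Structure Theorem for Unions. If $\Delta(H)$ is empty, then $\mathscr U_k = \{k\}$ and there is nothing to prove.
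\end{proof}

Unlike in the commutative case \cite[Proposition 2.8]{Ge16}, the elasticity need not be attained.

\begin{example}
Let $w$ generate an infinite cyclic group acting on $\QQ^2$ by swapping the coordinates. Let $H$ be the submonoid of $\QQ^2 \rtimes \langle w \rangle$ generated by $a := (1,0)$, $b := (0,1/2)$, and $w$. It is noetherian by Example \ref{exa:noetherian}(2), with $E$ generated by $a$, $b^2$, and $w^2$. If a word has $i$ letters $a$, $j$ letters $b$, and $k$ letters $w$, then its product determines $k$ and $i + j/2$; for $k = 0$, it determines $i$ and $j$. So the atoms are $a$, $b$, and $w$, and $\max \LL(x) < 2\min \LL(x)$ for all $x \ne 1$. On the other hand, $wa^n = b^{2n}w$ for all $n \in \NN$, and hence $\rho(H) = 2$.
\end{example}

\section{A realization theorem}
\label{sec:realization}

We now prove the converse to Theorem \ref{thm:stars}. The idea is to encode the walks in a labelled graph as factorizations in a wreath product.

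\begin{theorem}\label{thm:main}
Let $\mathscr L$ be a family of non-empty finite subsets of $\ZZ$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph{*})}]
\item\label{thm:main(a)} There is a cancellative noetherian monoid $H$ such that every $L \in \mathscr L$ is a translate of a set of lengths of $H$.
\item\label{thm:main(b)} There is such a monoid which is, in addition, a finitely generated submonoid of a virtually abelian group and has no unit other than $1$.
\item\label{thm:main(c)} There are $d \in \NN^+$ and $M \in \NN$ such that every $L \in \mathscr L$ is a $(d,M)$-star.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication \ref{thm:main(b)} $\Rightarrow$ \ref{thm:main(a)} is trivial, and \ref{thm:main(a)} $\Rightarrow$ \ref{thm:main(c)} is Theorem \ref{thm:stars}. For \ref{thm:main(c)} $\Rightarrow$ \ref{thm:main(b)}, we fix $d$ and $M$, construct a graph and then a monoid, and check that the monoid realizes every $(d,M)$-star.

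\smallskip

\textsc{Part 1:} Put $m := d + 2$. Let $\Lambda$ be the $\QQ$-vector space with a basis consisting of $f_0$ and the symbols $f_{c,\sigma}$, where $c \in \llb 2, M+2 \rrb$ and $\sigma = \pm 1$. We build a finite directed graph with edge labels in $\Lambda$ as follows; vertices are distinct unless they are required to coincide.
\begin{itemize}
\item For each non-empty $C \subseteq \llb 2, M+2 \rrb$, take two vertices $s_C$ and $t_C$. For each $c \in C$, join $s_C$ to $t_C$ by a directed path with $c$ edges, each labelled $f_0/c$. We call this path a \emph{route}.
\item At the second vertex of each route with $c$ edges, attach for $\sigma = \pm 1$ a directed \emph{cycle} with $m + \sigma d \ge 2$ edges, each labelled $mf_{c,\sigma}/(m + \sigma d)$.
\item At every vertex obtained so far, attach one \emph{loop} for each basis vector, labelled by that vector.
\end{itemize}
All labels are non-zero and have non-negative coordinates. The label of a walk is the sum of the labels of its edges.

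We claim that \emph{no edge has the same endpoints and the same label as a walk with two or more edges}. If the edge is not a loop, then every walk from its tail to its head passes through it, and the claim follows. A closed walk is made of loops and complete turns around cycles. So, if it has two or more edges, then the coordinates of its label add up to at least $2$, whereas for a loop they add up to $1$.

\smallskip

\textsc{Part 2:} Identify the vertex set with a finite cyclic group $Q$, written additively. For $v \in \Lambda$ and $p \in Q$, let $v\delta_p \in \Lambda^Q$ be the function with value $v$ at $p$ and $0$ elsewhere. Form the virtually abelian group $\Lambda^Q \rtimes Q$, in which $q \in Q$ acts by $v\delta_p \mapsto v\delta_{p-q}$. To an edge $e$ from $p$ to $q$ with label $v$ we assign the element
\[
\gamma_e := (v\delta_p,\ q - p),
\]
and we let $H$ be the submonoid generated by all the $\gamma_e$. A non-empty product of generators has a non-zero first component with non-negative coordinates, so the only unit of $H$ is $1$.

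The loops generate the commutative monoid $E$ of all pairs $(\xi, 0)$ such that $\xi$ has coordinates in $\NN$. The coordinates of the elements of $H$ have a common denominator $D$. Hence $H \subseteq EF = FE$, where $F$ is the finite set of all pairs $(\xi, q)$ such that $\xi$ has coordinates in $D^{-1}\llb 0, D-1 \rrb$. By Example \ref{exa:noetherian}(2), $H$ is noetherian.

Let $e_1, \ldots, e_k$ be edges, where $e_j$ goes from $p_j$ to $q_j$ and has label $v_j$. Then
\[
\gamma_{e_1} \cdots \gamma_{e_k} = \Bigl(\sum_{j} v_j\delta_{r_j},\ \sum_{j} (q_j - p_j)\Bigr),
\qquad\text{where } r_j := p_j - \sum_{i<j}(q_i - p_i).
\]
Labels cannot cancel. So the first component is supported at a single vertex $p$ if and only if $r_1 = \cdots = r_k = p$, that is, $p_1 = p$ and $p_{j+1} = q_j$ for all $j < k$. In other words, the product equals $(v\delta_p, q - p)$ if and only if $e_1, \ldots, e_k$ is a walk from $p$ to $q$ with label $v$. By \textsc{Part 1}, the atoms of $H$ are thus exactly the $\gamma_e$. Moreover, if $(v\delta_p, q-p) \in H$ and $v \ne 0$, then its set of lengths is the set of lengths of the walks from $p$ to $q$ with label $v$.

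\smallskip

\textsc{Part 3:} Let $L$ be a $(d,M)$-star. After a translation, we may take $y = 2$ in Definition \ref{def:stars}. With $C := L \cap \llb 2, M+2 \rrb$, there are then $n_{c,\sigma} \in \NN$ such that
\[
L = \bigcup_{c \in C} \{c + jd \colon -n_{c,-1} \le j \le n_{c,1}\}.
\]
Put $n := \sum n_{c,\sigma}$ and $v := f_0 + m\sum n_{c,\sigma}f_{c,\sigma}$, with sums over $c \in C$ and $\sigma = \pm 1$.

A walk from $s_C$ to $t_C$ follows exactly one route, say the one with $c$ edges, and this route contributes $f_0$ to the label. If the label of the walk is $v$, then the walk turns $j_\sigma \le n_{c,\sigma}$ times around the cycle of sign $\sigma$ on that route, and its remaining edges are $m(n - j_1 - j_{-1})$ loops. Every choice of $c \in C$ and $j_\sigma \in \llb 0, n_{c,\sigma} \rrb$ occurs. The length of the walk is
\[
c + j_1(m + d) + j_{-1}(m - d) + m(n - j_1 - j_{-1}) = mn + c + (j_1 - j_{-1})d.
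\]
So the element $(v\delta_{s_C}, t_C - s_C)$ of $H$ has set of lengths $mn + L$.
\end{proof}

\begin{corollary}\label{cor:failure}
There is a finitely generated, cancellative, noetherian monoid for which the classical Structure Theorem for Sets of Lengths fails.
\end{corollary}

\begin{proof}
The sets $L_n := \llb 0, n \rrb \cup \{0, 2, 4, \ldots, 4n\}$ are $(2,1)$-stars, so they are realized up to translation in one such monoid. If $n > \max(d,M)$, then $L_n + d\ZZ = \ZZ$ and $2n + 1 \in \llb M, 4n - M \rrb \setminus L_n$. Hence $L_n$ is not an AAMP with difference $d$ and bound $M$.
\end{proof}

\section{Back to duo monoids}
\label{sec:duo}

A monoid $H$ is \evid{duo} (or normalizing) if $xH = Hx$ for all $x \in H$. In the monoids of Sect.~\ref{sec:realization}, conjugate elements can have very different sets of lengths. In a cancellative duo monoid, conjugation is an automorphism, and this is enough to restore the classical theorem.

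\begin{theorem}\label{thm:duo}
Let $H$ be a cancellative duo f.g.u.~monoid. Then $H$ is noetherian, and there are $d \in \NN^+$ and $M \in \NN$ such that every set of lengths of $H$ is an AAMP with difference $d$ and bound $M$.
\end{theorem}

\begin{proof}
We have $xH^\times = H^\times x$ for all $x \in H$, and passing to $H/H^\times$ preserves the hypotheses, the lattices of one-sided ideals, and the sets of lengths. So we may assume that $H$ is non-trivial and finitely generated, with $H^\times = \{1\}$.

For the first claim we argue as in \cite[Sect.~5]{CT23}. Since $H$ is duo, the product of a scattered subword of a word is a left and a right divisor of the product of the word. By Higman's lemma \cite{Hi52}, every infinite sequence of words over a finite alphabet has an infinite subsequence that is increasing for the scattered subword order. Hence $H$ is noetherian.

The group of fractions $G$ acts on $H$ by conjugation. It therefore permutes the atoms $a_1, \ldots, a_r$, and these generate $G$. So the centre $Z$ of $G$ has finite index and contains $a_1^e, \ldots, a_r^e$, where $e := r!$.

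In a product of $re$ or more atoms, some atom $a$ occurs at least $e$ times. Using the rule $ba = a(a^{-1}ba)$, we can move its first $e$ occurrences to the front, one after the other, without changing the number of atoms. Repeating this with the remaining factors, we see that $n \in \LL(x)$ if and only if
\[
x = a_1^{en_1} \cdots a_r^{en_r} w \quad\text{and}\quad n = e(n_1 + \cdots + n_r) + k,
\]
where $n_1, \ldots, n_r \in \NN$ and $w$ is a product of $k < re$ atoms.

Let $q$ run through a set of representatives of $G/Z$. Let $F_q$ be the finite set of all pairs $(wq^{-1}, k)$ with $w$ and $k$ as above and $w \in Zq$, and put
\[
P_q := F_q + \NN(a_1^e, e) + \cdots + \NN(a_r^e, e) \subseteq Z \times \ZZ,
\]
where $Z \times \ZZ$ is written additively. For $x \in H \cap Zq$ we then have $\LL(x) = \{n \colon (xq^{-1}, n) \in P_q\}$. By Lemma \ref{lem:exchange}, there are $d$ and $M$ with the following property for every set of lengths $L$ and every $\ell \in L$: If $\ell < \max L - M$, then $\ell + d \in L$; and if $\ell > \min L + M$, then $\ell - d \in L$. Hence $L$ contains $(L + d\ZZ) \cap \llb \min L + M, \max L - M \rrb$.
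\end{proof}

\begin{remark}\label{rem:open}
A monoid is \evid{unit-cancellative} if $xy \ne x \ne yx$ whenever $y$ is a non-unit. We do not know whether Theorem \ref{thm:stars} and Corollary \ref{cor:invariants} extend to unit-cancellative noetherian monoids. The first obstacle is Lemma \ref{lem:limits}\ref{lem:limits(ii)}, whose proof needs the translations to be invertible.
\end{remark}

\end{document}
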